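\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\Gd}{\widehat G}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Non-Commutative Tori and Glimm's Theorem]{Non-Commutative Tori and Glimm's Theorem for C*-Dynamical Systems\\
{\footnotesize The Classification by Lagrangian Subgroups and Examples}}
\author{Claude}
\date{Autonomous unpublished manuscript}

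\begin{abstract}
A type I theory for actions of a second countable locally compact abelian group $G$ on separable C*-algebras is developed. Its points are the nuclear systems whose covariant representations are all quasi-equivalent on the algebra. We classify them, up to equivariant Morita equivalence, by the Lagrangian subgroups of $G\times\widehat G$, and T-duality becomes the flip of the two factors. For $G=\R^n$ they are precisely the stable non-commutative tori with diagonal actions of Echterhoff and Schneider, together with their degenerations. A nuclear system is built from bundles of such points if and only if its centrally ergodic covariant representations are determined, up to quasi-equivalence on the algebra, by their kernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the C*-algebraic approach to T-duality a torus bundle with $H$-flux is encoded by an action of $\R^n$ on a continuous-trace algebra, and the dual is the crossed product. For circle bundles Raeburn and Rosenberg \cite{RR} showed that the dual is an object of the same kind. In higher rank Mathai and Rosenberg \cite{MR} found that it may be a bundle of non-commutative tori. Echterhoff and Schneider \cite{ES} then admitted such bundles on both sides. Their fibres are the systems
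\begin{equation}\label{EqModel}
A(N,\omega,\mu):=\big(\K\otimes(\C\rtimes_\omega N),\,G,\,\mu\otimes\inf\big),
\end{equation}
where $G$ is locally compact abelian, $N\subset\Gd$ is a lattice, $\omega$ is a 2-cocycle on $N$, $\mu$ is an action on the compact operators, and $\inf$ is inflated from the dual action of $\widehat N$. They obtain a duality for those systems which satisfy a transversality condition.

These objects are specified by a formula. One would like to know which property singles them out among all C*-dynamical systems, whether any are missing, and how to classify them. The parameters in \eqref{EqModel} are not invariants \cite[Section 3.3]{ES}.

Without a group, the answers are classical. The algebras of compact operators are the only separable C*-algebras with a single representation up to quasi-equivalence \cite{Ro}. By Glimm's theorem \cite{Gl1}, the algebras built from bundles of them are those whose factor representations are determined by their kernels. In this paper we show that {\bf non-commutative tori play the same role for C*-dynamical systems}. Thus they are forced on us by representation theory alone.

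The paper is arranged as follows. Section \ref{SecPre} fixes notation. We say that a system $(A,G,\alpha)$ has the \emph{Stone--von Neumann property} if the representations of $A$ which occur in non-zero covariant pairs are all quasi-equivalent. The systems \eqref{EqModel} have this property for every closed subgroup $N\subset\Gd$.

Section \ref{SecPoint} proves the converse. Nuclear systems with the Stone--von Neumann property are classified, up to equivariant Morita equivalence, by the Lagrangian subgroups of $G\times\Gd$. Every Lagrangian subgroup occurs, and passing to the crossed product flips the two factors. For $G=\R^n$ all these systems are equivalent to systems \eqref{EqModel} with $N$ closed (Theorem \ref{ThmPoint}). The classical proof starts from an irreducible representation, but a dynamical system need not have any analogue of one (section \ref{SecGolden}). We use instead a Baire category argument on the state space, and transport its conclusion along all twists of the standard bimodule by $G\times\Gd$.

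Section \ref{SecGlobal} contains the global theory, that is, Glimm's theorem for $G$-actions (Theorem \ref{ThmGlimm}). A nuclear system either has a composition series of continuous bundles of the above systems, or it has continuum many disjoint, centrally ergodic covariant representations with the same kernel. Section \ref{SecExamples} gives examples.

Let us indicate the earlier work on which we draw. Ergodic actions of compact abelian groups were classified by Olesen, Pedersen and Takesaki \cite{OPT}. For finite $G$, Theorem \ref{ThmPoint} amounts to the correspondence between module categories and Lagrangian subgroups in \cite[Section 10]{ENO}. Quasi-equivalence classes of covariant representations are described by the enveloping von Neumann algebra of Ikunishi \cite{Ik} and of Buss, Echterhoff and Willett \cite{BEW}, and the algebras attached to orbits of pure states were studied by Kishimoto \cite{Ki}. Vaes \cite{Va} and Kasprzak \cite{Ka} define non-commutative homogeneous spaces by compatible pairs of a C*-algebra and a von Neumann algebra. The uniqueness property in \cite{HHKT} is a different one: it concerns representations of $A$, $G$ and $\Gd$ together.

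Our invariant is the characteristic invariant in the form used by Houdayer and Marrakchi \cite{HM}, and Lemma \ref{LemRes} is a version of their resonance theorem which needs no invariant weight. Testing for compact operators in the standard bimodule by almost central vectors goes back to Connes' work on full factors, see \cite{Ma}. The category and measure arguments of section \ref{SecGlobal} adapt those of \cite{Ef,KLP}.

\section{Notation and Preliminaries}\label{SecPre}

\subsection{Abelian Groups and Lagrangian Subgroups}
The group $G$ is locally compact, abelian and second countable. On $D:=G\times\Gd$ we put
\[
q(g,\chi):=\lk g,\chi\rk,\qquad [(g,\chi),(g',\chi')]:=\lk g',\chi\rk\lk g,\chi'\rk .
\]
The bicharacter $[d,d']=q(d+d')q(d)^{-1}q(d')^{-1}$ identifies $D$ with its dual, and annihilators in $D$ refer to it.

\begin{defi}
A closed subgroup $L\subset D$ is \emph{Lagrangian} if $q|_L=1$ and $L=L^\perp$.
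\end{defi}

No Lagrangian subgroup properly contains another one. By a \emph{density} we mean a non-negative $f\in L^1(G)$ of integral one, and we write $\alpha_f=\int f(g)\alpha_g\,dg$.

\subsection{C*-Dynamical Systems and Their Completions}\label{SecCompl}
A \emph{system} is a non-zero separable C*-algebra $A$ with a continuous action $\alpha$ of $G$. It is \emph{$G$-simple} if it has no non-trivial invariant ideals, and \emph{$G$-prime} if any two non-zero invariant ideals intersect non-trivially. Representations are non-degenerate and Morita equivalences are equivariant. We use \cite{Wi} for crossed products. The dual action is $\hat\alpha_\chi(a\lambda_g)=\lk g,\chi\rk a\lambda_g$. For a representation $\pi$ of $A$ on $H_\pi$, the regular representation $(\tilde\pi,\lambda)$ on $L^2(G,H_\pi)$ is given by $(\tilde\pi(a)\xi)(g)=\pi(\alpha_{-g}(a))\xi(g)$.

A \emph{completion} of $A$ is the von Neumann algebra $M=\pi(A)''$ of a covariant representation on a non-zero separable Hilbert space, together with the map $\pi$ and the extended action $\alpha$. We identify two completions if the representations of $A$ are quasi-equivalent. The predual $M_*$ is separable and embeds isometrically into $A^*$. We call $M$ \emph{faithful} if $\pi$ is injective; its normal states are then weak* dense in the state space of $A$. We call $M$ \emph{ergodic} if $G$ acts ergodically on its centre. Two ergodic completions are equal or disjoint, and the image of an invariant ideal in an ergodic completion is zero or weakly dense.

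Morita equivalent systems have corresponding completions, by Rieffel induction. By the imprimitivity theorem, the covariant representations of the dual system are the regular representations of $A\rtimes G$. Hence $M\mapsto M\rtimes G$ is a bijection from the completions of $A$ onto those of $A\rtimes G$, and it preserves ergodicity.

\begin{defi}
A system has the \emph{Stone--von Neumann property} if it has exactly one completion.
\end{defi}

\begin{lem}\label{LemSvN}
The following are equivalent:
\begin{enumerate}
\item $A$ has the Stone--von Neumann property.
\item All non-zero representations of the form $\tilde\pi$ are quasi-equivalent.
\item There is an ergodic completion $M$ with $\varphi\circ\alpha_f\in M_*$ for all states $\varphi$ of $A$ and all densities $f$.
\end{enumerate}
In this case $A$ is $G$-simple, and every non-zero covariant representation extends to a faithful normal representation of $M$.
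\end{lem}

\begin{proof}
If $\pi$ is covariant, then $\tilde\pi\cong\pi\otimes1$, so (1) and (2) are equivalent. A unique completion is ergodic, and $\varphi\circ\alpha_f$ is a vector state of $\tilde\pi_\varphi$, so (1) implies (3). Assume (3). A vector state $\varphi$ of a covariant representation is a norm limit of states $\varphi\circ\alpha_f$. So the representation extends normally to $M$. The kernel of the extension is invariant, hence zero, and (1) follows. Finally, every proper invariant ideal, including $0$, is the kernel of a regular representation.
\end{proof}

\subsection{Standard Forms and Equivariant Bimodules}\label{SecBimod}
For two systems put $\CC(A,B):=(A\otimes_{\max}B^{\op})\rtimes G$, with the diagonal action. Its representations are the \emph{equivariant bimodules}, i.e.\ Hilbert spaces with commuting left and right actions of $A$ and $B$ and a unitary representation of $G$ which is covariant for both. On $\CC:=\CC(A,A)$ the group $D$ acts by
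\[
\theta_{(g,\chi)}\big((a\otimes b^{\op})\lambda_h\big):=\lk h,\chi\rk\,(a\otimes\alpha_g(b)^{\op})\lambda_h .
\]
Let $J_{\min}$ be the kernel of $\CC\to(A\otimes_{\min}A^{\op})\rtimes G$.

\begin{lem}\label{LemIdeals}
If $A$ is $G$-simple, every proper $\theta$-invariant ideal of $\CC$ lies in $J_{\min}$.
\end{lem}

\begin{proof}
Being invariant under the dual action, the ideal has the form $I\rtimes G$ \cite{GL}. The proper ideal $I\subset A\otimes_{\max}A^{\op}$ is invariant under $G\times G$, so it contains no non-zero elementary tensor. By Roos' theorem \cite{Roo} such an ideal meets the algebraic tensor product trivially. The quotient norm is then a C*-norm on the latter, and dominates the minimal norm.
\end{proof}

Let $M$ be an ergodic completion, $H=L^2(M)$ its standard form, and $U$ the canonical implementation of $\alpha$ \cite{Ha}. Each $\psi\in M_*^+$ is implemented, on the left and on the right, by a vector $\psi^{1/2}$ in the positive cone. One has
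\[
\|\psi^{1/2}-\varphi^{1/2}\|^2\le\|\psi-\varphi\|,\qquad U_g\psi^{1/2}=(\psi\circ\alpha_{-g})^{1/2},
\]
and $\psi^{1/2}\perp\varphi^{1/2}$ holds if and only if the supports are orthogonal. If $\alpha_g=\Ad u$ with $u\in M$, then $U_g\xi=u\xi u^*$.

Let $\rho$ be the representation of $\CC$ on $H$. We write $H_d$ for the bimodule given by $\rho_d:=\rho\circ\theta_d$. An equivariant $A$-$A$-bimodule is \emph{invertible} if its two actions extend to faithful normal actions of $M$ which are each other's commutants. For vectors in a normal $M$-bimodule we put
\[
\ell_{\eta,\zeta}(x):=(x\eta\mid\zeta),\qquad\ell_\eta:=\ell_{\eta,\eta},\qquad r_\eta(x):=(\eta x\mid\eta).
\]
In every $H_d$ we have
\begin{equation}\label{EqFid}
\|\ell_{\eta,\zeta}\|\ \ge\ (r_\eta^{1/2}\mid r_\zeta^{1/2}).
\end{equation}
Indeed, in $H$ there are partial isometries $v,w\in M$ with $v^*\eta=r_\eta^{1/2}$ and $w^*\zeta=r_\zeta^{1/2}$, and one evaluates at $wv^*$. Twisting by $d$ changes neither side. For unit vectors the right hand side is at least $1-\frac12\|r_\eta-r_\zeta\|$.

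For $d=(g,\chi)$ let
\[
M_d:=\{u\in M:\ ux=\alpha_g(x)u\ \text{ for }x\in M,\quad\alpha_h(u)=\lk h,\chi\rk u\ \text{ for }h\in G\}.
\]
If $\sigma$ is an invertible bimodule, the intertwiners from $\sigma\circ\theta_d$ to $\sigma$ are the right multiplications by elements of $M_d$. Ergodicity means $M_0=\C$. So $\sigma$ is irreducible, and each $M_d$ is zero or spanned by a unitary $u_d$. We obtain a subgroup
\[
L(M):=\{d\in D:M_d\ne0\},
\]
which we denote by $L(A)$ if $M$ is the only completion. Since $\alpha_g=\Ad u_d$ fixes $u_d$, we have $q=1$ on $L(M)$, and hence $L(M)\subset L(M)^\perp$.

\subsection{Twisted Group Algebras}
Let $N\subset\Gd$ be any closed subgroup, and let $u_\nu$, $\nu\in N$, be the canonical unitaries of $\C\rtimes_\omega N$, so that $\inf_g(u_\nu)=\lk g,\nu\rk u_\nu$. Write $\mu_g=\Ad W_g$. Define $h_\omega:N\to\widehat N$ and $h_\mu:G\to\Gd$ by
\[
u_\nu u_{\nu'}=\lk h_\omega(\nu),\nu'\rk u_{\nu'}u_\nu,\qquad W_hW_g=\lk h,h_\mu(g)\rk W_gW_h.
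\]

\begin{lem}\label{LemModel}
The system $A(N,\omega,\mu)$ is nuclear and has the Stone--von Neumann property. Its invariant is the Lagrangian subgroup
\begin{equation}\label{EqL}
L(N,\omega,\mu):=\{(g,\nu+h_\mu(g)):\ \nu\in N,\ g|_N=h_\omega(\nu)\}.
\end{equation}
\end{lem}

\begin{proof}
Nuclearity holds as $N$ is amenable. A representation has the form $\id\otimes\pi$, and its regular representation is equivalent to $\id\otimes\tilde\pi$. Here $\tilde\pi(u_\nu)=\pi(u_\nu)\otimes\bar\nu$, and the multiplication operators $\bar\nu$ on $L^2(G)$ form a multiple of the regular representation of $N$. By Fell's absorption principle, $\tilde\pi$ is a multiple of the regular $\omega$-representation. So Lemma \ref{LemSvN} applies.

The shear by $h_\mu$ preserves $q$, so in checking that \eqref{EqL} is Lagrangian we may assume $h_\mu=0$. Then $q=1$ on \eqref{EqL} because $h_\omega$ is alternating. If $(g',\nu')$ annihilates \eqref{EqL}, the elements with $\nu=0$ show that $\nu'\in N$, and the others give $g'|_N=h_\omega(\nu')$. Finally, the unitaries $W_g\otimes u_\nu$ show that $L(A)$ contains \eqref{EqL}, and $L(A)\subset L(A)^\perp$ forces equality.
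\end{proof}

\section{Elementary Systems -- The Theory over the One-Point Space}\label{SecPoint}

\subsection{Introduction}
The link between the Stone--von Neumann property and Lagrangian subgroups is a compactness condition.

\begin{defi}
A system is \emph{elementary} if it has a faithful ergodic completion $M$ such that $\rho(\CC)\subset\K(H)$, i.e.\ such that the operators $\xi\mapsto a(U_f\xi)b$ on $L^2(M)$ are compact for $a,b\in A$ and $f\in L^1(G)$.
\end{defi}

Fix an increasing approximate unit $(e_k)$ of $A$. A bounded set $S\subset M_*^+$ is called \emph{tight} if
\[
\lim_{k\to\infty}\sup_{\psi\in S}\psi(1-e_k)=0,\qquad\lim_{g\to0}\sup_{\psi\in S}\|\psi\circ\alpha_g-\psi\|=0.
\]
Fix also a free ultrafilter $\UU$ on $\mathbb N$. Given a sequence $(d_n)$ in $D$, the algebra $\CC$ acts, possibly degenerately, on the Hilbert space ultraproduct $\mathcal H=\prod_\UU H_{d_n}$. We call $\EE:=\overline{\CC\mathcal H}$ the \emph{limit bimodule} of the sequence. The actions of $A$ and $G$ on it are the termwise ones.

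By Cohen's factorisation theorem every $\eta\in\EE$ has a representative $\eta_n=\rho_{d_n}(c)\zeta_n$, with $c\in\CC$ and $(\zeta_n)$ bounded. We always use such representatives. Since $(e_k\otimes1)c$, $(1\otimes e_k^{\op})c$ and $\lambda_gc$ tend to $c$ in norm,
\begin{equation}\label{EqTight}
\text{the sets }\{\ell_{\eta_n}\}\text{ and }\{r_{\eta_n}\}\text{ are tight,}
\end{equation}
where $r_{\eta_n}$ is computed in $H_{d_n}$.

\subsection{Uniqueness and Compactness}

\begin{lem}\label{LemKey}
If $A$ has the Stone--von Neumann property, no limit bimodule contains two orthogonal copies of $\rho$.
\end{lem}

\begin{proof}
{\bf Step 1:} Fix a density $f$ and put $\varepsilon=\frac14$. The state space of $A$ is Polish in the weak* topology. By Lemma \ref{LemSvN} it is covered by the closed sets $\{\varphi:\|\varphi\circ\alpha_f-\psi_k\|\le\varepsilon/2\}$, where $(\psi_k)$ is dense in $M_*$. By Baire's theorem there is a non-empty open set $\Omega$ of states with
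\begin{equation}\label{EqOsc}
\|\varphi\circ\alpha_f-\varphi'\circ\alpha_f\|\le\varepsilon\qquad\text{for }\varphi,\varphi'\in\Omega.
\end{equation}
Choose a normal state $\psi\in\Omega$ and put $\xi:=(\psi\circ\alpha_f)^{1/2}$.

\medskip\noindent
{\bf Step 2:} Let $V:H\to\EE$ be an isometric intertwiner, and write $V\xi=(\xi_n)$. We claim that
\begin{equation}\label{EqClaim}
\lim_\UU\|\ell_{\xi_n}-\psi\circ\alpha_f\|\le\varepsilon,\qquad\lim_\UU\|r_{\xi_n}-\psi\circ\alpha_f\|\le\varepsilon.
\end{equation}
Let $x=(x_n)$ be a sequence of contractions in $M$, acting on $\mathcal H$ from the left. The operator $\Phi(x):=V^*xV$ commutes with the right action of $A$, so it lies in $M$. Moreover $\Phi((\alpha_g(x_n)))=\alpha_g(\Phi(x))$. Writing $V\psi^{1/2}=(\eta_n)$, we get
\[
\lim_\UU\ell_{\xi_n}(x_n)=\psi\big(\alpha_f(\Phi(x))\big)
=\int f(g)\lim_\UU\ell_{\eta_n}(\alpha_g(x_n))\,dg
=\lim_\UU\ell_{\eta_n}(\alpha_f(x_n)).
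\]
The last step is justified by \eqref{EqTight}: the functions $g\mapsto\ell_{\eta_n}(\alpha_g(x_n))$ are uniformly bounded and equicontinuous, so they converge along $\UU$ uniformly on compact sets.

Along $\UU$ we have $\|\eta_n\|\to1$, and $\ell_{\eta_n}\to\psi$ weak* on $A$. So the normalised functionals lie in $\Omega$ for $\UU$-almost all $n$. By \eqref{EqOsc} the last limit above differs from $\lim_\UU\psi(\alpha_f(x_n))$ by at most $\varepsilon$. As $x$ was arbitrary, the first inequality in \eqref{EqClaim} follows. The second is proved in the same way, with $x_n$ acting on $H_{d_n}$ from the right.

\medskip\noindent
{\bf Step 3:} Suppose $V_1,V_2$ are isometric intertwiners with orthogonal ranges, and write $V_j\xi=(\xi^j_n)$. Apply the first inequality to the four isometries $(V_1+zV_2)/\sqrt2$ with $z^4=1$. Polarisation gives $\lim_\UU\|\ell_{\xi_n^1,\xi_n^2}\|\le2\varepsilon$. The second inequality gives $\lim_\UU\|r_{\xi^1_n}-r_{\xi^2_n}\|\le2\varepsilon$. Now \eqref{EqFid} yields $2\varepsilon\ge1-\varepsilon$, which is false.
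\end{proof}

\begin{prop}\label{PropCompact}
If $A$ has the Stone--von Neumann property and its completion is injective, then $A$ is elementary. This applies in particular if $A$ is nuclear.
\end{prop}

\begin{proof}
Injectivity means that $M$ and $M'$ generate a representation of the minimal tensor product \cite[Sections 3.8, 9.3]{BO}. So $J_{\min}\subset\ker\rho$. Suppose that $I:=\rho^{-1}(\K(H))$ is a proper ideal of $\CC$. By Lemma \ref{LemIdeals},
\[
\bigcap_{d\in D}\theta_d(I)\subset\ker\rho.
\]
Fix a unit vector $\xi\in H$ and let $\phi$ be the pure state of $\CC$ which it defines. By \cite[3.4.2]{Di} there are states $\phi_n$ vanishing on $I$ and elements $d_n\in D$ with $\phi_n\circ\theta_{d_n}\to\phi$ weak*.

By Glimm's lemma \cite[Lemma II.5.1]{Da}, a state vanishing on $I$ is a weak* limit of vector states of $\rho$ along a weakly null sequence of unit vectors. So there are unit vectors $\xi_n^1,\xi_n^2\in H_{d_n}$ with $(\xi_n^1\mid\xi_n^2)\to0$, such that both sequences of states on $\CC$ converge to $\phi$. They define orthogonal unit vectors $\xi^1,\xi^2$ in the limit bimodule, and isometric intertwiners $V_j$ with $V_j\xi=\xi^j$. As $\rho$ is irreducible, $V_2^*V_1$ is the scalar $(\xi^1\mid\xi^2)=0$. This contradicts Lemma \ref{LemKey}.
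\end{proof}

We turn to the consequences of compactness. Let $M_c$ be the set of $x\in M$ for which $g\mapsto\alpha_g(x)$ is norm continuous.

\begin{prop}\label{PropElem}
Let $A\subset M$ be elementary.
\begin{enumerate}
\item Tight subsets of $M_*^+$ are relatively norm compact.
\item $A$ has the Stone--von Neumann property.
\item $AM_cA\subset A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $\xi=\psi^{1/2}$ and a density $f$ we have
\[
\|\xi-e_k(U_f\xi)e_k\|\le2\psi(1-e_k)^{1/2}+\sup_{g\in\operatorname{supp}f}\|\psi\circ\alpha_g-\psi\|^{1/2}.
\]
So the square roots of a tight set are uniformly approximated by their images under compact operators, and form a totally bounded set.

(2) Let $\varphi_n\to\varphi$ be a weak* convergent sequence of states, with limit a state, such that $\varphi_n\circ\alpha_f\in M_*$. The set $\{\varphi_n\circ\alpha_f\}$ is tight, because its weak* limit is a state and translation is continuous on $L^1(G)$. By (1), $\varphi_n\circ\alpha_f\to\varphi\circ\alpha_f$ in norm. Taking the $\varphi_n$ normal verifies Lemma \ref{LemSvN}(3).

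(3) The same argument now shows that $\varphi\mapsto\varphi\circ\alpha_f\in M_*$ is continuous from the weak* topology of the state space to the norm topology. For $a\in A$ the positive functional $\varphi_a:=\varphi(a^*\,\cdot\,a)$ and its norm $\varphi(a^*a)$ depend continuously on the quasi-state $\varphi$. So for $x\in M$ the element $\varphi\mapsto(\varphi_a\circ\alpha_f)(x)$ of $A^{**}$ is continuous on the quasi-state space, and lies in $A$ \cite[3.10.3]{Pe}. Evaluation on normal states shows that it equals $a^*\alpha_f(x)a$. Polarise, and let $f$ run through an approximate unit.
\end{proof}

\subsection{The Lagrangian Subgroup}
In this section $A\subset M$ is elementary. Let $X$ be the closure of $\{\rho_d:d\in D\}$ in the spectrum of $\CC$. It is the spectrum of $\CC/J$, where $J:=\bigcap_d\ker\rho_d$, and $J\subset J_{\min}$ by Lemma \ref{LemIdeals}.

\begin{lem}\label{LemHaus}
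The space $X$ is Hausdorff and consists of invertible bimodules.
\end{lem}

\begin{proof}
Let $\EE$ be a non-zero limit bimodule. By Lemma \ref{LemSvN}, for $A$ and for $A^{\op}$, both actions extend to faithful normal actions of $M$. Let $\eta,\zeta\in\EE$. By \eqref{EqTight}, Proposition \ref{PropElem}(1) and polarisation, $\ell_{\eta_n,\zeta_n}$ and $r_{\eta_n}$ converge in norm along $\UU$. The limits agree with $\ell_{\eta,\zeta}$ and $r_\eta$ on $A$, hence on $M$. Therefore \eqref{EqFid} holds in $\EE$.

Let $e$ be a projection on $\EE$ commuting with the left action. For $\eta\in e\EE$ and $\zeta\in(1-e)\EE$ we have $\ell_{\eta,\zeta}=0$, so $r_\eta$ and $r_\zeta$ have orthogonal supports. Hence $e$ is right multiplication by the supremum of the supports of the $r_\eta$, $\eta\in e\EE$. Thus $\EE$ is invertible, and in particular irreducible.

Suppose that $\rho_{d_n}\to\sigma$ in $X$. The map from the pure states onto the spectrum is open \cite[3.4.11]{Di}, so a vector state of $\sigma$ is a limit of vector states of the $\rho_{d_n}$. Then $\sigma$ is contained in the limit bimodule of $(d_n)$, and so equals it. In particular such a sequence has at most one limit. Since $X$ is second countable and the $\rho_d$ are dense, both assertions follow.
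\end{proof}

Let $D$ act on $M\rtimes G$ by $\gamma_{(g,\chi)}(x\lambda_h):=\lk h,\chi\rk\alpha_{-g}(x)\lambda_h$. This action preserves $Z:=M'\cap(M\rtimes G)$. The next lemma holds for every ergodic completion.

\begin{lem}\label{LemRes}
There is a closed subgroup $K\subset D$ with $K^\perp\subset K$ which acts trivially on $Z$.
\end{lem}

\begin{proof}
This is proved in Appendix \ref{AppRes}.
\end{proof}

\begin{prop}\label{PropLag}
The subgroup $L(A)$ of an elementary system is Lagrangian.
\end{prop}

\begin{proof}
Let $R$ denote the right action on $H$, and define $\kappa:\CC\to(M\rtimes G)\mathbin{\bar\otimes}B(H)$ by
\[
a\otimes b^{\op}\mapsto a\otimes R(b),\qquad\lambda_h\mapsto\lambda_h\otimes U_h.
\]
It vanishes on $J_{\min}$, and for $d=(g,\chi)$ it satisfies
\begin{equation}\label{EqKappa}
\kappa\circ\theta_d=\Ad(\lambda_g\otimes U_g)\circ(\gamma_d\otimes\id)\circ\kappa.
\end{equation}
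So the spectrum $Y$ of $\kappa(\CC)$ is a non-empty invariant subset of $X$. By the Dauns--Hofmann theorem, $C_0(Y)$ embeds into the central multipliers of $\kappa(\CC)$. A central multiplier commutes with $M\otimes1$, so it lies in $Z\mathbin{\bar\otimes}B(H)$. It also commutes with $\lambda_g\otimes U_g$. By \eqref{EqKappa}, the group $K$ of Lemma \ref{LemRes} acts trivially on $C_0(Y)$, and hence on the locally compact Hausdorff space $Y$.

Thus $K$ fixes the class of an invertible bimodule. By section \ref{SecBimod} this means $K\subset L(A)$. Now
\[
K^\perp\subset K\subset L(A)\subset L(A)^\perp\subset K^\perp,
\]
and all these groups coincide.
\end{proof}

\subsection{Classification and Duality}

\begin{lem}\label{LemMultiple}
Let $A$ be nuclear and elementary. Suppose that in an equivariant $A$-$A$-bimodule the element $g$ acts as $\eta\mapsto u_l\eta u_l^*$, for every $l=(g,\chi)\in L(A)$. Then the bimodule is a multiple of $\rho$.
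\end{lem}

\begin{proof}
Put $L=L(A)$. By nuclearity $J=J_{\min}=0$, so $X$ is the whole spectrum of $\CC$. By Proposition \ref{PropElem}(3) we have $u_laa'=\alpha_g(a)u_la'\in A$, so the $u_l$ are multipliers of $A$. The unitaries $w_l:=(u_l^*\otimes u_l^{\op})\lambda_g$ are central multipliers of $\CC$, and $\rho_d(w_l)=[d,l]$. The hypothesis says that every $w_l$ acts as $1$.

Let $\sigma=\lim\rho_{d_n}$ be a point of $X$ with $\sigma(w_l)=1$ for all $l$. Then $[d_n,l]\to1$ for all $l\in L$. By dominated convergence a pointwise convergent sequence of characters converges in the dual group, so $d_n\to0$ in $\widehat L=D/L$. Hence $\rho_{d_n}\to\rho$, and $\sigma=\rho$ by Lemma \ref{LemHaus}. So the quotient of $\CC$ by the relations $w_l=1$ has spectrum $\{\rho\}$, and equals $\rho(\CC)=\K(H)$.
\end{proof}

\begin{prop}\label{PropUnique}
Let $A$ and $B$ be elementary, with $A$ nuclear and $L(A)=L(B)$. Then $A$ and $B$ are Morita equivalent.
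\end{prop}

\begin{proof}
Let $M$ and $M_B$ be the completions. Choose an irreducible representation of $\CC(A,B)$ on a Hilbert space $\mathcal F$, and let $V$ be the representation of $G$ on it. Both $M$ and $M_B$ act faithfully and normally. Let $P\supset M$ be the commutant of the right action, with the action $\Ad V$. Irreducibility says that $(M'\cap P)^G=\C$.

For $l=(g,\chi)\in L(A)$ let $u_l\in M$ and $v_l\in M_B$ be the associated unitaries. The operator $\eta\mapsto u_l^*(V_g\eta)v_l$ is an intertwiner of $\mathcal F$, hence a scalar. So $g$ acts on $P$ as $\Ad u_l$. Lemma \ref{LemMultiple} therefore applies to $L^2(P)$ and gives $L^2(P)\cong L^2(M)\otimes H'$ for some Hilbert space $H'$. In this picture
\[
M\otimes1\subset P\subset M\mathbin{\bar\otimes}B(H'),
\]
and $G$ acts by $\alpha\otimes\id$. Slicing with a unit vector $\zeta\in H'$ gives an equivariant normal conditional expectation $E_\zeta:P\to M$. Its support lies in $(M'\cap P)^G$, so it is faithful.

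For two faithful normal expectations $E,E'$, the Connes cocycle $(D\psi E':D\psi E)_t$ lies in $M'\cap P$ and is independent of the faithful normal state $\psi$ of $M$ \cite{CD}. If both are equivariant, the cocycle is therefore invariant, hence scalar. Then the states $\psi E'$ and $\psi E$ are equal, and $E=E'$. So all $E_\zeta$ coincide. This means that $p=E_\zeta(p)\otimes1$ for $p\in P$, i.e.\ $P=M$.

Let $\mathcal X$ be the space of right $M_B$-linear bounded operators $x:L^2(M_B)\to\mathcal F$ for which $g\mapsto V_gxU_g^*$ is norm continuous, $U$ now denoting the implementation on $L^2(M_B)$. Smoothing with densities shows that $\mathcal X\neq0$. We have $\mathcal X\mathcal X^*\subset M_c$ and $\mathcal X^*\mathcal X\subset(M_B)_c$. Let $\mathcal Y$ be the closed span of $A\mathcal XB$. By Proposition \ref{PropElem}(3), the closed spans of $\mathcal Y\mathcal Y^*$ and $\mathcal Y^*\mathcal Y$ are non-zero invariant ideals of $A$ and $B$. Both systems are $G$-simple, so $\mathcal Y$ is an equivariant equivalence bimodule.
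\end{proof}

\begin{prop}\label{PropExist}
Every Lagrangian subgroup $L$ is the invariant of a nuclear elementary system. For $G=\R^n$ it is of the form $L(N,\omega,\mu)$.
\end{prop}

\begin{proof}
{\bf Step 1:} Let $G=\R^n$. Then $q=e^{2\pi iQ}$ for a real quadratic form $Q$ of signature $(n,n)$. The identity component $W$ of $L$ is an isotropic subspace, and $L=L^\perp$ spans $W^\perp$. Write $W^\perp=W\oplus W'$. Then $W'$ has signature $(k,k)$ for some $k$, and $\Lambda:=L\cap W'$ is an even unimodular lattice in it. So $\Lambda$ is a sum of hyperbolic planes \cite[Chapter V]{Se}, and $W'$ has a maximal isotropic subspace which is rational with respect to $\Lambda$. The group $O(W')$ is transitive on the maximal isotropic subspaces, and its rational points are dense. Hence any maximal isotropic subspace can be made rational by an element of $O(W')$ arbitrarily close to the identity.

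Apply this to the projection of $G\cap W^\perp$ to $W'$, and regard $O(W')$ as a subgroup of $O(Q)$. We obtain a maximal isotropic subspace $F\subset D$, close to $G$, such that the projection $F'$ of $F\cap W^\perp$ to $W'$ is rational. Being close to $G$, it is the graph of a skew map $G\to\Gd$, which equals $h_\mu$ for some action $\mu$ on $\K$. The image of $L$ in $(W^\perp+F)/(W+F)\cong W'/F'$ is discrete, so $L+F$ is closed.

The subgroup $L':=\{(g,\chi-h_\mu(g)):(g,\chi)\in L\}$ is Lagrangian, and $L'+G$ is closed. So the projection $N$ of $L'$ to $\Gd$ is closed, and $L'\cap G=(L'+G)^\perp$ is the annihilator of $N$ in $G$. Therefore $L'=\{(g,\nu):\nu\in N,\ g|_N=h(\nu)\}$ for a homomorphism $h:N\to\widehat N$. It is continuous by the open mapping theorem and alternating because $q|_{L'}=1$. As $N\cong\R^a\times\Z^b$, it equals $h_\omega$ for a bicharacter $\omega$. Thus $L=L(N,\omega,\mu)$.

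\medskip\noindent
{\bf Step 2:} In general $G=\R^n\times G_1$, where $G_1$ has a compact open subgroup $O$. The subgroup $T:=O\times O^\perp\subset G_1\times\widehat{G_1}$ is compact, and $T^\perp=\R^{2n}\times T$ is open in $D$. Put
\[
L_1:=(L\cap T^\perp)+T=(L+T)\cap T^\perp .
\]
The two expressions are annihilators of each other, and $q=1$ on the first. So $L_1$ is Lagrangian, and $L_1=L_0\times T$ with $L_0\subset\R^{2n}$ Lagrangian. If $L_0=L(N,\omega,\mu)$, then $L_1$ is the invariant of $A:=A(N\times O^\perp,\omega,\mu)$, with $\omega$ and $\mu$ pulled back. Since $(L+L_1)\cap T^\perp=L_1$, the group $\Gamma:=(L+L_1)/L_1$ is a discrete, hence closed and countable, subgroup of $D/L_1=\widehat{L_1}$.

\medskip\noindent
{\bf Step 3:} Write $l=(g_l,\chi_l)$, and regard $L$ as a discrete group. The alternating bicharacter $\lk g_l,\chi_m\rk$ on it is the commutator of a 2-cocycle \cite{OPT}. So we can form the twisted crossed product of $A$ by $L$, with unitaries $v_l$ satisfying
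\[
v_lav_l^*=\alpha_{g_l}(a),\qquad v_lv_m=\lk g_l,\chi_m\rk v_mv_l.
\]
Extend the action of $G$ by $\alpha_h(v_l):=\lk h,\chi_l\rk v_l$. Then $\Ad v_l=\alpha_{g_l}$ on the whole crossed product. Let $B$ be its image in an irreducible covariant representation. For $l\in L\cap L_1$ the multiplier $u_l^*v_l$ is $G$-invariant and commutes with $A$. So it is central, and becomes a scalar. Hence $B$ is the closed span of countably many spaces $Av_l$, indexed by $\Gamma$. It is separable and nuclear.

Let $P$ be any completion of $B$. For $m\in L_1$ the automorphism $\delta_m:=\Ad u_m^*\circ\alpha_{g_m}$ of $P$ satisfies $\delta_m(av_l)=[m,l]av_l$. So $\delta$ is an action of the compact quotient $\widehat\Gamma$ of $L_1$. Its orbit maps in the separable space $P_*\subset B^*$ are weak* continuous, hence Bochner integrable. Averaging gives a faithful normal expectation $E$ on $P$ which fixes $A$ and kills $Av_l$ for $l\notin L_1$. Its range is $A''$, the unique completion $M$ of $A$.

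Fix a faithful normal state $\psi$ of $M$. Then $\psi\circ E$ is a faithful normal state of $P$ whose restriction to $B$ does not depend on $P$. So $P$ is determined by the GNS construction, and $B$ has the Stone--von Neumann property. It is elementary by Proposition \ref{PropCompact}. The $v_l$ show that $L\subset L(B)$, and both groups are Lagrangian.
\end{proof}

We collect the results of this section.

\begin{thm}\label{ThmPoint}
Let $G$ be a second countable locally compact abelian group.
\begin{enumerate}
\item A system is elementary if and only if it is nuclear and has the Stone--von Neumann property.
\item The assignment $A\mapsto L(A)$ is a bijection
\[
\left\{\begin{array}{c}\text{Morita equivalence classes}\\\text{of elementary systems}\end{array}\right\}
\ \longrightarrow\
\left\{\begin{array}{c}\text{Lagrangian subgroups}\\\text{of }G\times\Gd\end{array}\right\}.
\]
\item The dual of an elementary system is elementary, and
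\[
L(A\rtimes_\alpha G)=\{(\chi,g):(g,\chi)\in L(A)\}.
\]
\item For $G=\R^n$, a system is elementary if and only if it is Morita equivalent to $\big(\K\otimes(\C\rtimes_\omega N),\mu\otimes\inf\big)$ for some closed subgroup $N\subset\Gd$, some 2-cocycle $\omega$ and some action $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{PropLag}, \ref{PropExist} and \ref{PropUnique}, every elementary system is Morita equivalent to a nuclear one, hence nuclear. With Propositions \ref{PropCompact} and \ref{PropElem} this gives (1). By (1) and section \ref{SecCompl}, being elementary passes to Morita equivalent systems and to duals.

If $A$ and $B$ are Morita equivalent elementary systems, their linking algebra is elementary. Its unitaries $u_l$ commute with the two invariant corner projections. So its Lagrangian subgroup lies in $L(A)$ and in $L(B)$, and all three are equal. Thus the map in (2) is well defined. Propositions \ref{PropUnique} and \ref{PropExist} and Lemma \ref{LemModel} now give (2) and (4).

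For $l=(g,\chi)\in L(A)$ the unitary $v=u_l^*\lambda_g\in M\rtimes G$ satisfies $\Ad v=\hat\alpha_\chi$ and $\hat\alpha_\nu(v)=\lk g,\nu\rk v$. So $L(A\rtimes G)$ contains the flipped Lagrangian subgroup, which proves (3).
\end{proof}

\begin{rem}\label{RemNuclear}
If $G$ has a compact open subgroup $O$, the Stone--von Neumann property implies nuclearity. Indeed, take an irreducible covariant representation $(\pi,V)$ of $(A,O)$. Then $O$ acts ergodically on $\pi(A)'$, so $\pi(A)'$ and $\pi(A)''$ are injective \cite{OPT}. The induced representation $\bigoplus_{g\in G/O}\pi\circ\alpha_{-g}$ gives an injective completion, and Proposition \ref{PropCompact} applies. We do not know whether nuclearity is automatic for $G=\R^n$.
\end{rem}

\section{C*-Dynamical Systems of Type I}\label{SecGlobal}

\subsection{Completions of Pure States}
Let $A$ be any system and $\PP$ its Polish space of pure states. For $\varphi\in\PP$ put $M_\varphi:=\tilde\pi_\varphi(A)''\subset L^\infty(G)\mathbin{\bar\otimes}B(H_\varphi)$. An invariant central element of $M_\varphi$ is a constant function commuting with $\pi_\varphi(A)$, so $M_\varphi$ is ergodic. We write $\varphi\sim\psi$ if $M_\varphi=M_\psi$.

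The ideals $p(\varphi):=\ker\tilde\pi_\varphi$ form the quasi-orbit space $\mathcal Q$. It is second countable and $T_0$, and $p:\PP\to\mathcal Q$ is continuous and open (\cite[3.4.11]{Di}, \cite[Section 6.2]{Wi}). The invariant ideals $I$ correspond to the open subsets of $\mathcal Q$. By Kadison's transitivity theorem they also correspond, through $\PP(I):=\{\varphi:\varphi|_I\ne0\}$, to the open subsets of $\PP$ which are invariant under $G$ and under the unitary group of the unitisation.

\begin{lem}\label{LemFsigma}
The relation $\sim$ is an $F_\sigma$-subset of $\PP\times\PP$.
\end{lem}

\begin{proof}
Fix a strictly positive density $f$ and a dense sequence $(u_j)$ of unitaries in the unitisation. We claim that $\sim$ is the union of the closed sets
\[
F_{j,k}:=\{(\varphi,\psi):\|\varphi\circ\Ad u_j\circ\alpha_f-\psi\circ\alpha_f\|\le2-\tfrac1k\}.
\]
The two states in this formula are normal on $M_\varphi$ and $M_\psi$. If these completions are disjoint, the distance is $2$. On the other hand, the first state is given by the vector $f(-\,\cdot)^{1/2}\otimes\pi_\varphi(u_j^*)\xi_\varphi$. These vectors are jointly cyclic for $L^\infty(G)\subset M_\varphi'$. So no normal state of $M_\varphi$ is orthogonal to all the states which they define.
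\end{proof}

Recall that two sequences in $\{0,1\}^{\mathbb N}$ are $E_0$-equivalent if they eventually agree.

\begin{prop}\label{PropDich}
For a $G$-prime system exactly one of the following holds:
\begin{enumerate}
\item[(a)] There is a non-zero invariant ideal with the Stone--von Neumann property. Its completion is the only faithful ergodic completion of $A$.
\item[(b)] There is a continuous map $t\mapsto\varphi_t$ from $\{0,1\}^{\mathbb N}$ to $\PP$ such that the $M_{\varphi_t}$ are faithful, and $\varphi_s\sim\varphi_t$ if and only if $s\,E_0\,t$. Moreover, $A$ has a faithful ergodic completion which is not equivariantly isomorphic to the completion of an elementary system.
\end{enumerate}
\end{prop}

\begin{proof}
The alternatives exclude each other. By $G$-primeness, $\PP(I)$ is dense for every non-zero invariant ideal $I$. So $\PP_0:=\{\varphi:p(\varphi)=0\}$ is a dense $G_\delta$, and every $\sim$-invariant Borel set is meagre or comeagre \cite[8.46]{Ke}. By the theorem of Harrington, Kechris and Louveau \cite{HKL}, either the classes of the Borel relation $\sim$ on $\PP_0$ are separated by countably many invariant Borel sets, or $E_0$ embeds continuously into it.

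\medskip\noindent
{\bf Case 1:} Suppose the classes are countably separated. Then one of them is comeagre, and by Lemma \ref{LemFsigma} it has non-empty interior. This interior is invariant, so it equals $\PP(I)$ for a non-zero invariant ideal $I$. Thus all pure states of $I$ have the same completion $M$.

By Choquet's theorem every state $\varphi$ of $I$ is the barycentre of a probability measure on the pure states. For a density $f$, the map $\psi\mapsto\psi\circ\alpha_f$ on the pure states is weak* continuous with values in the separable space $M_*$. So it is Bochner integrable, and $\varphi\circ\alpha_f\in M_*$. By Lemma \ref{LemSvN}, $I$ has the Stone--von Neumann property. As $I$ is weakly dense in every faithful ergodic completion of $A$, (a) holds.

\medskip\noindent
{\bf Case 2:} Suppose $t\mapsto\varphi_t$ embeds $E_0$. With the coin tossing measure, form the covariant representation $\Pi:=\int^\oplus\tilde\pi_{\varphi_t}\,dt$ and the faithful completion $M:=\Pi(A)''$. We use twice that a bounded, strongly convergent sequence of decomposable operators has a subsequence which converges strongly in almost every fibre.

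Let $z=(z_t)$ be an invariant central projection of $M$. Then $z_t\in\{0,1\}$ almost everywhere. Choose a bounded sequence $(a_n)$ in $A$ with $\tilde\pi_{\varphi_t}(a_n)\to z_t$ strongly for almost all $t$. The set of $t$ with $\tilde\pi_{\varphi_t}(a_n)\to1$ is $E_0$-invariant, so it has measure $0$ or $1$. Hence $M$ is ergodic.

Suppose that $M$ is the completion of an elementary system $A_1\subset M$. In the disintegration of $A_1$ almost every fibre is a non-degenerate covariant representation. By Lemma \ref{LemSvN} it extends to a faithful normal representation $\Phi_t$ of $M$. Approximating $x\in M$ from $A_1$, we see that $x_t=\Phi_t(x)$ almost everywhere. As $A$ is separable, $\tilde\pi_{\varphi_t}=\Phi_t\circ\Pi$ for almost all $t$. So almost all $\varphi_t$ are equivalent. This is impossible because the $E_0$-classes are countable, and (b) holds.
\end{proof}

\subsection{Bundles of Elementary Systems}

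\begin{defi}
\begin{enumerate}
\item A system is \emph{of type I} if each of its ergodic completions is equivariantly isomorphic to the completion of an elementary system.
\item A \emph{bundle of elementary systems} is a continuous bundle of C*-algebras over a locally compact Hausdorff space, with a fibre-preserving action for which every fibre is elementary.
\end{enumerate}
\end{defi}

The underlying C*-algebra of a type I system need not be of type I, as the irrational tori show.

\begin{thm}\label{ThmGlimm}
For every separable C*-dynamical system $(A,G,\alpha)$ with $G$ second countable and abelian, the following are equivalent:
\begin{enumerate}
\item The system is of type I.
\item Every $G$-prime quotient has a non-zero invariant ideal which is elementary.
\item There is a countable composition series $(I_\beta)$ of invariant ideals such that each $I_{\beta+1}/I_\beta$ is a bundle of elementary systems.
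\item $A$ is nuclear, and ergodic completions with the same kernel are equal.
\end{enumerate}
These conditions are invariant under Morita equivalence, and they hold for $A$ if and only if they hold for $A\rtimes_\alpha G$. If they fail for a nuclear system, then some ideal is the kernel of continuum many pairwise disjoint ergodic completions.
\end{thm}

\begin{proof}
{\bf Step 1:} Each of (1) and (4) rules out alternative (b) of Proposition \ref{PropDich} for a $G$-prime quotient. Each also makes the completion in (a) injective. So each implies (2), by Proposition \ref{PropCompact}. In the same way, a nuclear system which violates (2) has a quotient satisfying (b). This gives the last assertion.

Conversely, the kernel of an ergodic completion defines a $G$-prime quotient. Under (2) the completion is that of an elementary ideal of this quotient. So (2) implies (1) and the second half of (4).

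\medskip\noindent
{\bf Step 2:} Assume (2). By Step 1, $\varphi\sim\psi$ if and only if $p(\varphi)=p(\psi)$. Since $\mathcal Q$ is second countable and $T_0$, the relation $\sim$ is a $G_\delta$ in $\PP\times\PP$, hence a Baire space. So one of the closed sets $F=F_{j,k}$ has interior in it. That is, there are open sets $O_1,O_2\subset\PP$ with
\[
\emptyset\neq(O_1\times O_2)\cap{\sim}\ \subset\ F\ \subset\ {\sim}.
\]
Hence $\sim$ is relatively closed in $O_1\times O_2$. As $p$ is open, $\mathcal Q_0:=p(O_1)\cap p(O_2)$ is a non-empty, open Hausdorff subset of $\mathcal Q$.

Let $I$ be the corresponding ideal. The map $\operatorname{Prim}I\to\mathcal Q_0$ is an invariant, continuous and open surjection. So $\mathcal Q_0$ is locally compact, and $I$ is a continuous bundle over it with fibre-preserving action \cite[Theorem C.26]{Wi}. The fibre over $x\in\mathcal Q_0$ has a single quasi-orbit. It is thus a $G$-simple ideal of the $G$-prime quotient $A/x$, and must equal the elementary ideal given by (2). Since (2) passes to quotients, transfinite induction yields (3). The series is countable by separability.

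\medskip\noindent
{\bf Step 3:} Assume (3). Bundles with nuclear fibres are nuclear, and nuclearity passes to extensions and increasing unions. So $A$ is nuclear. Given a $G$-prime quotient, let $I_{\beta+1}$ be the first ideal with non-zero image. This image is a $G$-prime quotient of the bundle $I_{\beta+1}/I_\beta$, so it is supported at one point of the base. The fibre there is $G$-simple, so the image equals it. This proves (2), and with Step 1 also (4).

\medskip\noindent
{\bf Step 4:} Condition (2) is Morita invariant. The ergodic completions of the dual system are the algebras $M\rtimes G$ with $M$ ergodic, so (1) passes to the dual by Theorem \ref{ThmPoint}(3). Takai duality gives the converse.
\end{proof}

By Remark \ref{RemNuclear}, nuclearity may be omitted from (4) if $G$ has a compact open subgroup. For trivial $G$ we recover the characterisations of separable type I algebras \cite{Gl1}. For commutative $A$ the ergodic completions are the ergodic measure classes, and we recover the abelian case of the Glimm--Effros dichotomy \cite{Gl2,Ef}. The NC pairs of \cite[Section 4]{ES} are bundles of elementary systems, by Lemma \ref{LemModel}. Note that (3) asserts continuity of the bundles, and no local triviality.

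\section{Examples: Lattices and Flows}\label{SecExamples}

\subsection{Stable Non-Commutative Tori}
Let $G=\R^n$. The group \eqref{EqL} is an extension of $N$ by its annihilator, so it is discrete if and only if $N$ is a lattice. The discrete Lagrangian subgroups are the even unimodular lattices of signature $(n,n)$, known in string theory as Narain lattices. By Theorem \ref{ThmPoint}, the stable non-commutative $n$-tori with diagonal actions are therefore classified by $O(n,n;\R)/O(n,n;\Z)$. The flip preserves discreteness, so the dual of such a torus is always another one. In contrast to \cite{ES}, the lattice on the dual side is not prescribed here. The remaining elementary systems are the degenerate ones, in which $N$ has a vector part or does not span $\Gd$.

For instance, let $N=\Z^2$, $h_\omega=sE$ and $h_\mu=tE$, where $E=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then \eqref{EqL} reads
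\[
L_{s,t}=\{(m+sE\nu,\ tEm+(1-st)\nu):\ m,\nu\in\Z^2\}.
\]
The substitution $\nu'=3Em-\nu$ shows that $L_{2/3,\,3}=L_{1/3,\,0}$. This is the equivalence between two different tori found in \cite[Section 3.3]{ES}.

\subsection{A Flow without Points}\label{SecGolden}
For $G=\R$ the Lagrangian subgroups are the two axes and the lattices $t\Z\times t^{-1}\Z$. They belong to the point, the line and the circles. So the non-commutative elementary systems first appear for $\R^2$.

Every C*-algebra has an irreducible representation. The corresponding statement already fails for flows. Let $\tau=(1+\sqrt5)/2$, and let $x\mapsto x'$ be the conjugation of $\Z[\tau]$. Consider the rotation algebra with generators $v_1,v_\tau$ and the flow given by
\[
v_1v_\tau=e^{2\pi i\tau'}v_\tau v_1,\qquad\alpha_t(v_x)=e^{2\pi itx'}v_x,\quad x\in\{1,\tau\}.
\]
Flows of this kind also occur in \cite{HM}. Since $\tau+\tau'=1$ and $\tau\tau'=-1$, we have $\alpha_x=\Ad v_x$. So for every ergodic completion $M$ the group $L(M)$ contains the lattice $S=\{(x,x'):x\in\Z[\tau]\}$. Its Gram matrix is $\left(\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right)$, so $[S^\perp:S]=5$. A Lagrangian subgroup $L\supset S$ would give $[S^\perp:S]=[L:S]^2$. Hence no completion of this flow is the completion of an elementary system.

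\appendix
\section{Lemma \ref{LemRes}}\label{AppRes}

\noindent
Let $M$ be an ergodic completion and $Z=M'\cap(M\rtimes G)$. There is a closed subgroup $K\subset D$ with $K^\perp\subset K$ which acts trivially on $Z$ under $\gamma$.

\begin{proof}
Fourier transforms are taken with respect to $[\cdot,\cdot]$. Let $\Sigma\subset D$ be the Arveson spectrum of $\gamma|_Z$, i.e.\ the set of common zeros of the $\hat\phi$ with $\phi\in L^1(D)$ and $\gamma_\phi(Z)=0$. Closed subgroups are sets of spectral synthesis \cite[7.5.2]{Ru}, so $K:=\Sigma^\perp$ acts trivially on $Z$. It suffices to show that $[d,d']=1$ for all $d,d'\in\Sigma$.

\medskip\noindent
{\bf Step 1:} For $F=\hat\phi$ in the Fourier algebra of $D\times D$ put
\[
P_F(x,y):=\iint\phi(e,e')\gamma_e(x)\gamma_{e'}(y)\,de\,de',\qquad
Q_F(x,y):=\iint\phi(e,e')\gamma_{e'}(y)\gamma_e(x)\,de\,de'.
\]
Write $d=(g,\chi)$ and $d'=(g',\chi')$, and let $c(d,d'):=\lk g',\chi\rk$. This function lies locally in the Fourier algebra. Indeed, for $G=\R^n\times G_1$ as in the proof of Proposition \ref{PropExist}, the pairing is smooth on $\R^n\times\R^n$, and is a constant multiple of a character on each coset of $O\times O^\perp$. We claim that for compactly supported $F$
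\begin{equation}\label{EqPQ}
P_F(x,y)=Q_{cF}(x,y),\qquad x\in Z,\ y\in M\rtimes G.
\end{equation}
Both sides are linear and normal in $y$, so we may take $y\in M\lambda_k$. Since $Z$ commutes with $M$ and $\gamma_{(k,0)}=\Ad\lambda_k^*$, we have
\[
\gamma_e(x)\gamma_{e'}(y)=\gamma_{e'}(y)\gamma_{e+(k,0)}(x).
\]
Thus $P_F(x,y)=Q_{c_kF}(x,y)$ with $c_k(d,d')=\lk k,\chi\rk$. Integrating first over the $\Gd$-component of $e'$ shows that $Q_F(x,y)$ depends only on the restriction of $F$ to $\{g'=k\}$. On this set $c=c_k$, and \eqref{EqPQ} follows.

\medskip\noindent
{\bf Step 2:} If $x,y\in Z$, we can apply \eqref{EqPQ} once more with the roles of $x$ and $y$ exchanged. As $c(d,d')c(d',d)=[d,d']$, this gives
\[
P_{(1-[\cdot,\cdot])F}(x,y)=0.
\]
Suppose that $d_1,d_2\in\Sigma$ and $[d_1,d_2]\ne1$. Choose $\phi_j\in L^1(D)$ with $\hat\phi_j(d_j)\ne0$, such that $\hat\phi_1\otimes\hat\phi_2$ has compact support on which $[\cdot,\cdot]\ne1$. By Wiener's lemma $\hat\phi_1\otimes\hat\phi_2=(1-[\cdot,\cdot])F$ for a compactly supported $F$ in the Fourier algebra. So the non-zero invariant subspaces $Z_j:=\gamma_{\phi_j}(Z)$ satisfy $Z_1Z_2=0$.

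The supremum of the right supports of the elements of $Z_1$ is a non-zero $\gamma$-invariant projection in $Z$. The fixed points of $\gamma$ in $Z$ are the invariant central elements of $M$, so this projection is $1$. Hence $Z_2=0$, a contradiction.
\end{proof}

\begin{thebibliography}{HHKT}
\bibitem[BO]{BO} N.~Brown and N.~Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.
\bibitem[BEW]{BEW} A.~Buss, S.~Echterhoff and R.~Willett, \emph{Amenability and weak containment for actions of locally compact groups on C*-algebras}, arXiv:2003.03469.
\bibitem[CD]{CD} F.~Combes and C.~Delaroche, \emph{Groupe modulaire d'une esp\'erance conditionnelle dans une alg\`ebre de von Neumann}, Bull. Soc. Math. France 103 (1975), 385--426.
\bibitem[Da]{Da} K.~Davidson, \emph{C*-algebras by example}, Amer. Math. Soc., 1996.
\bibitem[Di]{Di} J.~Dixmier, \emph{C*-algebras}, North-Holland, 1977.
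\bibitem[ES]{ES} S.~Echterhoff and A.~Schneider, \emph{Non-commutative T-duality}, arXiv:1406.6563.
\bibitem[Ef]{Ef} E.~Effros, \emph{Transformation groups and C*-algebras}, Ann. of Math. 81 (1965), 38--55.
\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010), 209--273.
\bibitem[Gl1]{Gl1} J.~Glimm, \emph{Type I C*-algebras}, Ann. of Math. 73 (1961), 572--612.
\bibitem[Gl2]{Gl2} J.~Glimm, \emph{Locally compact transformation groups}, Trans. Amer. Math. Soc. 101 (1961), 124--138.
\bibitem[GL]{GL} E.~Gootman and A.~Lazar, \emph{Applications of non-commutative duality to crossed product C*-algebras determined by an action or coaction}, Proc. London Math. Soc. 59 (1989), 593--624.
\bibitem[Ha]{Ha} U.~Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. 37 (1975), 271--283.
\bibitem[HHKT]{HHKT} L.~Hall, L.~Huang, J.~Krajczok and M.~Tobolski, \emph{The covariant Stone--von Neumann theorem for locally compact quantum groups}, arXiv:2312.15264.
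\bibitem[HKL]{HKL} L.~Harrington, A.~Kechris and A.~Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. 3 (1990), 903--928.
\bibitem[HM]{HM} C.~Houdayer and A.~Marrakchi, \emph{The classification of flows on $\mathrm{II}_1$ factors and Connes' bicentralizer problem}, arXiv:2609.11462.
\bibitem[Ik]{Ik} A.~Ikunishi, \emph{The W*-dynamical system associated with a C*-dynamical system, and unbounded derivations}, J. Funct. Anal. 79 (1988), 1--8.
\bibitem[Ka]{Ka} P.~Kasprzak, \emph{On a certain approach to quantum homogeneous spaces}, arXiv:1007.2438.
\bibitem[Ke]{Ke} A.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem[KLP]{KLP} D.~Kerr, H.~Li and M.~Pichot, \emph{Turbulence, representations, and trace-preserving actions}, Proc. London Math. Soc. 100 (2010), 459--484.
\bibitem[Ki]{Ki} A.~Kishimoto, \emph{Type I orbits in the pure states of a C*-dynamical system I, II}, Publ. Res. Inst. Math. Sci. 23 (1987), 321--336 and 517--526.
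\bibitem[Ma]{Ma} A.~Marrakchi, \emph{Full factors, bicentralizer flow and approximately inner automorphisms}, arXiv:1811.10253.
\bibitem[MR]{MR} V.~Mathai and J.~Rosenberg, \emph{T-duality for torus bundles with H-fluxes via noncommutative topology}, Comm. Math. Phys. 253 (2005), 705--721.
\bibitem[OPT]{OPT} D.~Olesen, G.~Pedersen and M.~Takesaki, \emph{Ergodic actions of compact abelian groups}, J. Operator Theory 3 (1980), 237--269.
\bibitem[Pe]{Pe} G.~Pedersen, \emph{C*-algebras and their automorphism groups}, Academic Press, 1979.
\bibitem[RR]{RR} I.~Raeburn and J.~Rosenberg, \emph{Crossed products of continuous-trace C*-algebras by smooth actions}, Trans. Amer. Math. Soc. 305 (1988), 1--45.
\bibitem[Roo]{Roo} H.~Roos, \emph{Independence of local algebras in quantum field theory}, Comm. Math. Phys. 16 (1970), 238--246.
\bibitem[Ro]{Ro} A.~Rosenberg, \emph{The number of irreducible representations of simple rings with no minimal ideals}, Amer. J. Math. 75 (1953), 523--530.
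\bibitem[Ru]{Ru} W.~Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.
\bibitem[Se]{Se} J.-P.~Serre, \emph{A course in arithmetic}, Springer, 1973.
\bibitem[Va]{Va} S.~Vaes, \emph{A new approach to induction and imprimitivity results}, J. Funct. Anal. 229 (2005), 317--374.
\bibitem[Wi]{Wi} D.~Williams, \emph{Crossed products of C*-algebras}, Amer. Math. Soc., 2007.
\end{thebibliography}

\end{document}
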